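\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Schr\"odinger--Newton problem]{Uniqueness of positive solutions for the Schr\"odinger--Newton problem without smallness or radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger--Newton problem
\[
-\varepsilon^2\Delta u+V(x)u=\frac{1}{8\pi\varepsilon^2}\Big(\int_{\R^3}\frac{u^2(\xi)}{|x-\xi|}d\xi\Big)u,\quad x\in\R^3,
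\]
with an even, uniformly convex potential which need not be radial. Under a pointwise inequality on $V$, satisfied for instance by the sum of a positive constant, an anisotropic harmonic potential and a log-convex function, we prove that for \emph{every} $\varepsilon>0$ there is exactly one positive solution, and that it is nondegenerate. Nothing is assumed about the shape or the energy level of the solutions. The result extends to Choquard equations with any Riesz kernel and any subcritical integer exponent. The proof turns each solution into a Gibbs measure on a tree and uses a convexity in the logarithms of the heat-kernel times.
\end{abstract}
\maketitle

\section{Introduction and main results}

The Schr\"odinger--Newton problem describes a quantum particle attracted by its own Newtonian potential. It goes back to Pekar's polaron and Choquard's plasma model (see \cite{Lieb}), and Penrose \cite{Penrose} proposed it in his study of gravitational state reduction. In an external potential $V$, the stationary states solve
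\begin{equation}\label{SN}
-\varepsilon^2\Delta u+V(x)u=\frac{1}{8\pi\varepsilon^2}\Big(\int_{\R^3}\frac{u^2(\xi)}{|x-\xi|}d\xi\Big)u,\quad x\in\R^3 .
\end{equation}
For constant $V$, the positive solutions are completely known.

\smallskip
\noindent\textbf{Theorem A.} (\cite{Lieb,MZ,TM,Lenzmann,WW}) \emph{If $V$ is a positive constant, then \eqref{SN} has exactly one positive solution $U\in H^1(\R^3)$ up to translations. It is radial, and the kernel of the linearized operator is spanned by $\partial_1U,\partial_2U,\partial_3U$.}
\smallskip

For nonconstant $V$ and small $\varepsilon$, Wei--Winter \cite{WW} constructed solutions concentrating at critical points of $V$. Luo--Peng--Wang \cite{LPW} proved that two families of positive solutions concentrating at the same nondegenerate critical points coincide when $\varepsilon$ is small. See \cite{GLWY} for prescribed mass.

Up to a constant factor in $u$, \eqref{SN} is the case $(N,\alpha,p)=(3,2,2)$ of the Choquard equation
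\begin{equation}\label{Ch}
-\varepsilon^2\Delta u+V(x)u=(K*|u|^p)|u|^{p-2}u,\quad x\in\R^N,\qquad K(x)=|x|^{\alpha-N},\quad 0<\alpha<N.
\end{equation}
Fan--Li--Zhang \cite{FLZ} recently extended Theorem A to \eqref{Ch} for all subcritical $p\ge2$. Xia--Zhang--Zhang \cite{XZZ} obtained related results, which include $p<2$ when $\alpha=2$.

These uniqueness theorems either reduce the problem to radial functions or perturb a radial problem. The same is true of the results on the Pekar functional in a ball \cite{FeS} and in a weakly anisotropic medium \cite{Ricaud}. The difficulty of the nonradial, nonperturbative case is familiar from local equations: uniqueness for the Lane--Emden equation in convex planar domains was proved only very recently \cite{BCDT,CLPZZ}. For \eqref{SN} with a nonradial potential, we know of no result in the literature which counts the positive solutions for all values of $\varepsilon$. In this paper we prove such a result.

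We use the following assumptions.
\begin{itemize}
\item[$(V_1)$] $V\in C^2(\R^N)$, $V(x)=V(-x)>0$, $\log V(x)=o(|x|^2)$ as $|x|\to\infty$, and $D^2V\ge S$ for a constant positive definite symmetric matrix $S$.
\item[$(V_2)$] There is $\lambda>0$ such that, for all $x,\xi\in\R^N$ and $\theta\in\R$,
\[
(V(x)-\lambda)\theta^2+2\theta\,\nabla V(x)\cdot\xi+\big\langle (D^2V(x)+S)\xi,\xi\big\rangle\ge0 .
\]
\end{itemize}
Let $H=\{u\in H^1(\R^N):\int Vu^2<\infty\}$. All functions are real-valued.

\smallskip
\noindent\textbf{Definition A.} \emph{A positive solution is a weak solution $u\in H$ with $u>0$ a.e. It is nondegenerate if the linearized operator, which for \eqref{Ch} is
\[
\mathcal L_u\phi=-\varepsilon^2\Delta\phi+V\phi-(p-1)(K*u^p)u^{p-2}\phi-p\big(K*(u^{p-1}\phi)\big)u^{p-1},
\]
has trivial kernel in $H$.}
\smallskip

\begin{Thm}\label{th1}
Suppose that $V$ satisfies $(V_1)$ and $(V_2)$ in $\R^3$. Then for every $\varepsilon>0$, problem \eqref{SN} has exactly one positive solution. This solution is even and nondegenerate, it is a ground state, and its Morse index is one.
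\end{Thm}

It is enough that $(V_2)$ hold on average. Let $\gamma_\varepsilon$ be the centered Gaussian measure with covariance $\varepsilon(2S)^{-1/2}$, and consider the following condition.
\begin{itemize}
\item[$(V_3)$] There is a convex function $\Lambda:\R^N\to\R$ with $\log(1+|\Lambda(x)|)=o(|x|^2)$ such that
\[
\big\langle (D^2V+S)^{-1}\nabla V,\nabla V\big\rangle-V\le\Lambda\ \text{ in }\R^N,\qquad \int_{\R^N}\Lambda\,d\gamma_\varepsilon<0 .
\]
\end{itemize}

\begin{Thm}\label{th2}
Let $N\ge1$, $0<\alpha<N$, and let $p\ge2$ be an integer with $(N-2)p<N+\alpha$. Suppose that $V$ and $\varepsilon$ satisfy $(V_1)$ and $(V_3)$. Then \eqref{Ch} has exactly one positive solution, and it has all the properties listed in Theorem \ref{th1}. In particular, this holds for every $\varepsilon>0$ under $(V_1)$ and $(V_2)$.
\end{Thm}

\begin{Cor}\label{cor}
Let $N,\alpha,p$ be as in Theorem \ref{th2}. If $V$ satisfies $(V_1)$ and $D^2V\le\kappa S$, then the conclusion of Theorem \ref{th2} holds whenever
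\[
\kappa(\kappa-1)\,\varepsilon\,\tr\sqrt S<2\sqrt2\,V(0).
\]
\end{Cor}

\begin{Rem}
Conditions $(V_1)$ and $(V_2)$ hold for
\begin{equation}\label{ex}
V(x)=\lambda+\tfrac12\langle Sx,x\rangle+\sum_{j=1}^J e^{\psi_j(x)},\qquad\lambda>0,\quad J\ge0,
\end{equation}
where the $\psi_j$ are arbitrary even convex $C^2$ functions with $\psi_j=o(|x|^2)$. Indeed, the form in $(V_2)$ equals
\[
\tfrac12\langle S(\theta x+2\xi),\theta x+2\xi\rangle+\sum_je^{\psi_j}\big((\theta+\nabla\psi_j\cdot\xi)^2+\langle D^2\psi_j\,\xi,\xi\rangle\big).
\]
Such a potential has in general no hyperplane of symmetry. So moving planes do not even give the evenness of the solutions.
\end{Rem}

\begin{Rem}
Theorem \ref{th1} removes both the smallness of $\varepsilon$ and the concentration hypothesis of \cite{LPW}, at the price of global assumptions on $V$. Some global assumption is necessary, since several wells produce several solutions \cite{WW}. The theorem does not contain the results of \cite{LPW}, where $V$ is bounded and several peaks are allowed. We do not treat non-even potentials or non-integer $p$, and we do not know whether $(V_2)$ can be dropped.
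\end{Rem}

We now describe the proof. Put $u_1=\dots=u_p=u$ and $u_{p+1}=K*u^p$. Then \eqref{Ch} says that each $u_i$ is obtained by applying a positive symmetric kernel to the product of the others. This is the consistency condition for a Markov field $(x_v)$ on the $(p+1)$-regular tree. Writing each kernel as an integral of heat kernels over a time $t=e^s$, we obtain a second random variable $s_e$ on every edge. For fixed $s$, the energy of the field is convex in $x$. The main point is that, after $x$ has been integrated out, it is also convex in $s$. Two optimal couplings, one for $x$ and one for $s$, then show that any two solutions coincide. A quantitative form of the same argument gives the nondegeneracy.

\begin{Rem}
Several ingredients are borrowed from other fields. The correspondence between fixed point equations and Markov fields on trees is classical \cite{Zachary}. Uniqueness of invariant Gibbs measures for convex interactions by coupling goes back to Funaki--Spohn \cite{FuS}; see \cite{LZ} for trees. The convexity in $s$ rests on the $L^2$ argument by which Cordero-Erausquin--Fradelizi--Maurey \cite{CFM} proved the Gaussian B-inequality; related extensions are in \cite{CE}. The approximation of invariant processes on trees by finite graphs is due to Bowen \cite{Bowen}, see also \cite{BLS}, and the resampling step in Lemma \ref{coupling} is the sampler of \cite{LST}.
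\end{Rem}

In Section 2 we prove the two convexity estimates, and in Section 3 we transfer them to the tree. Theorem \ref{th2} is proved in Section 4, and Theorem \ref{th1} and Corollary \ref{cor} in Section 5. Auxiliary inequalities and two approximation arguments are collected in the Appendix. The letter $C$ denotes positive constants which depend only on the data of Theorem \ref{th2}. In particular, they do not depend on the truncation parameter $L$ or on the graphs below.

\section{The basic estimates}

We assume the hypotheses of Theorem \ref{th2}. Replacing $u$, $V$, $S$, $\Lambda$ by $\varepsilon^{\alpha/(2p-2)}u(\varepsilon x)$, $V(\varepsilon x)$, $\varepsilon^2S$, $\Lambda(\varepsilon x)$, we may take $\varepsilon=1$. Note that $V(0)=\min V$. By convexity, $|\nabla V(x)|\le\max_{|y-x|\le1}V(y)=e^{o(|x|^2)}$.

We shall need to perturb $V$. Let $\|\cdot\|_*$ be the norm of $H^m(\R^N)$ for a fixed $m>N/2+2$, so that $\|g\|_{C^2}\le C\|g\|_*$, and set
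\[
\cB=\{g\in C_c^\infty(\R^N):\|g\|_*<\delta\},\qquad \check g(x)=g(-x).
\]
The number $\delta>0$ will be fixed in Propositions \ref{edge} and \ref{graph}. It is always so small that $|g|\le V(0)/2$ for $g\in\cB$. Differentiability in $g$ is understood on finite-dimensional subspaces.

Let $r=2Np/(N+\alpha)$. Then $r>2$ is subcritical, and $H$ embeds compactly in $L^r$. Put
\[
\cH_g=-\Delta+V+g,\quad G_g=\cH_g^{-1},\quad \cN(u)=(K*|u|^p)|u|^{p-2}u,\quad \cD(u)=\int(K*|u|^p)|u|^p .
\]
By the Hardy--Littlewood--Sobolev inequality, $\cN$ maps $L^r$ to $L^{r'}$. The equation with potential $V+g$ reads
\begin{equation}\label{Pg}
u=G_g\,\cN(u).
\end{equation}

Let $P^g_t$ be the kernel of $e^{-t\cH_g}$ and let $q=p+1$. For $s\in\R$ and $z=(x,y)\in\R^{2N}$, define
\[
k_i^g(s,z)=e^sP^g_{e^s}(x,y)\quad(1\le i\le p),\qquad
k_q^g(s,z)=c\,e^{(\alpha-N)s/2}\exp\big(-\tfrac14e^{-s}|x-y|^2\big),
\]
and $W_i^g=-\log k_i^g$. Here $c$ is chosen so that $\int_\R k_q^g\,ds=K(x-y)$. For $i\le p$, $\int_\R k_i^g\,ds$ is the kernel of $G_g$. With a standard Brownian bridge $b$, the Feynman--Kac formula is
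\begin{equation}\label{FK}
P_t^g(x,y)=\frac{e^{-|x-y|^2/4t}}{(4\pi t)^{N/2}}\,\E\exp\Big(-t\int_0^1(V+g)\big((1-\tau)x+\tau y+\sqrt{2t}\,b_\tau\big)d\tau\Big).
\end{equation}
The growth bound on $\nabla V$ allows differentiation under the expectation. Hence $W_i^g$ is $C^1$ in $(s,z,g)$. It is symmetric in $(x,y)$.

If we replace the integral in \eqref{FK} by its trapezoidal sum, we see that for $i\le p$ the kernel $k_i^g$ is the pointwise limit, as $n\to\infty$, of
\begin{equation}\label{disc}
e^s\Big(\frac{n}{4\pi e^s}\Big)^{\frac{nN}2}\int\exp\Big(-\frac n4e^{-s}\sum_{j=1}^n|\omega_j-\omega_{j-1}|^2-e^s\sum_{j=0}^nc_j(V+g)(\omega_j)\Big)d\omega_1\cdots d\omega_{n-1}.
\end{equation}
Here $\omega_0=x$, $\omega_n=y$, $c_0=c_n=\frac1{2n}$, and $c_j=\frac1n$ otherwise. The functions \eqref{disc} are bounded by $e^s(4\pi e^s)^{-N/2}$.

\begin{Prop}\label{edge}
Let $\delta$ be small, $i\le p$ and $s\in\R$. Then $W_i^g(s,z)$ is concave in $g$, and
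\[
(z,g)\mapsto W_i^g(s,z)+Ce^s\|g\|_*^2
\]
is convex on $\R^{2N}\times\cB$.
\end{Prop}

\begin{proof}
The concavity follows from \eqref{FK} and H\"older's inequality. The second derivative of $(x,g)\mapsto V(x)+g(x)+C\|g\|_*^2$ in the direction $(\xi,h)$ is
\[
\langle D^2(V+g)\xi,\xi\rangle+2\nabla h\cdot\xi+2C\|h\|_*^2 .
\]
This is nonnegative if $D^2g\ge-S/2$ and $C$ is large. Since $\sum_jc_j=1$, it remains to apply Lemma \ref{known}(i) to \eqref{disc} and let $n\to\infty$.
\end{proof}

For $L\ge1$, set
\[
I=[-L,L],\qquad D=I^N,\qquad\chi_L(x)=e^{-|x|^2/L}\mathbf 1_D(x).
\]
A \emph{colored graph} is a finite simple graph whose edges carry the colors $1,\dots,q$, with exactly one edge of each color at every vertex. Let $E$ be its set of edges, $i(e)$ the color of $e$, and $E_0=\{e:i(e)\le p\}$. If points $x_v\in\R^N$ are attached to the vertices, we write $z_e=(x_v,x_w)$ for $e=\{v,w\}$. For $s\in I^E$, define
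\begin{equation}\label{F}
F(s,g)=-\log\int\prod_{e\in E}k^g_{i(e)}(s_e,z_e)\prod_v\chi_L(x_v)\,dx_v .
\end{equation}
The next proposition is the only place where $(V_3)$ is used.

\begin{Prop}\label{graph}
There is $\delta>0$, independent of $L$, and for each $L$ there is $\ell$ with the following property. Consider a colored graph of girth at least $\ell$, let $s,\tilde s\in I^E$, and put $T=\sum_{e\in E_0}(e^{s_e}+e^{\tilde s_e})$. Then $F$ is concave in $g$, and
\[
(\tau,g)\mapsto F\big(s+\tau(\tilde s-s),g\big)+CT\|g\|_*^2
\]
is convex on $[0,1]\times\{g\in\cB:g\text{ even}\}$.
\end{Prop}

\begin{proof}
The concavity again follows from H\"older's inequality. For $0<\eta<1$ consider the convex function
\[
\Lambda_\eta=\frac{1+\eta}{1-\eta}\Lambda+\frac{2\eta}{1-\eta}V+\eta .
\]
By $(V_3)$ and dominated convergence, we can fix $\eta$ such that
\begin{equation}\label{eta}
\int\Lambda_\eta\Big(\frac x{1-\eta}\Big)d\gamma_1(x)\le0 .
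\end{equation}
We take $\delta$ so small that $D^2g\ge-\eta S$ for $g\in\cB$.

Let $F_n$ be defined as in \eqref{F}, with \eqref{disc} in place of $k_1^g,\dots,k_p^g$. Then $F_n\to F$ pointwise. Let a dot denote the derivative at a point $(s,g)$ in a direction $(\theta,h)$, where $s\in I^E$, $\theta\in\R^E$ and $g,h$ are even. Since convexity is preserved under pointwise limits, it suffices to prove
\begin{equation}\label{goal}
\ddot F_n\ge-C\|h\|_*^2\sum_{e\in E_0}e^{s_e}.
\end{equation}

\emph{Step 1: the second derivative.}
Let $X$ consist of all the $x_v$ and all the intermediate points $\omega_{e,j}$, $e\in E_0$. The points $\omega_{e,0}$ and $\omega_{e,n}$ are the $x_v$ at the two ends of $e$. Up to an affine function of $s$, we have $F_n=-\log\int_{\{x_v\in D\,\forall v\}}e^{-\Psi}dX$, where
\[
\Psi=\frac12\sum_{e\in E}e^{-s_e}a_e(X)+\sum_{e\in E_0}e^{s_e}\sum_{j=0}^nc_j(V+g)(\omega_{e,j})+\frac1L\sum_v|x_v|^2 .
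\]
The nonnegative quadratic forms $a_e$ are $\frac n2\sum_j|\omega_{e,j}-\omega_{e,j-1}|^2$ for $e\in E_0$, and $\frac12|x_v-x_w|^2$ for $e=\{v,w\}\notin E_0$. The quadratic form
\[
A(X)=\sum_{e\in E}e^{-s_e}a_e(X)+(1-\eta)\sum_{e\in E_0}e^{s_e}\sum_{j=0}^nc_j\langle S\omega_{e,j},\omega_{e,j}\rangle
\]
is positive definite, and $\Psi-\frac12A$ is convex in $X$.

Let $\mu$ be the probability measure proportional to $e^{-\Psi}$ on $\{x_v\in D\ \forall v\}$. Both $\Psi$ and $\dot\Psi$ are even in $X$, so Lemma \ref{evenBL} gives
\begin{equation}\label{second}
\ddot F_n=\E_\mu\ddot\Psi-\Var_\mu\dot\Psi\ge\E_\mu\min_\xi\Big\{\ddot\Psi+2\nabla\dot\Psi\cdot\xi+\langle D^2\Psi\,\xi,\xi\rangle+A(\xi)\Big\}.
\end{equation}
The expression in braces equals
\begin{equation}\label{squares}
\frac12\sum_{e\in E}e^{-s_e}a_e(\theta_eX-2\xi)+\frac2L\sum_v|\xi_v|^2+\sum_{e\in E_0}e^{s_e}\sum_{j=0}^nc_jB_{e,j}.
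\end{equation}
Here, with $\zeta=\xi_{e,j}$ and all functions evaluated at $\omega_{e,j}$,
\[
B_{e,j}=\theta_e^2(V+g)+2\theta_eh+2\big(\theta_e\nabla(V+g)+\nabla h\big)\cdot\zeta+\big\langle\big(D^2(V+g)+(1-\eta)S\big)\zeta,\zeta\big\rangle .
\]

\emph{Step 2: a pointwise bound.}
Put $M=D^2V+S\ge2S$. The last matrix in $B_{e,j}$ is at least $M-2\eta S\ge(1-\eta)M$. Minimizing in $\zeta$ and using Young's inequality, we get
\[
B_{e,j}\ge\theta_e^2(V+g)+2\theta_eh-\frac{1+\eta}{1-\eta}\theta_e^2\langle M^{-1}\nabla V,\nabla V\rangle-C|\theta_e\nabla g+\nabla h|^2 .
\]
By $(V_3)$, $\langle M^{-1}\nabla V,\nabla V\rangle\le\Lambda+V$. Also $2|\theta_eh|\le\frac\eta2\theta_e^2+\frac2\eta h^2$. We decrease $\delta$ so that $|g|+2C|\nabla g|^2\le\eta/2$ on $\cB$. Then
\begin{equation}\label{B}
B_{e,j}\ge-\theta_e^2\,\Lambda_\eta(\omega_{e,j})-C\|h\|_*^2 .
\end{equation}

\emph{Step 3: the average of $\Lambda_\eta$.}
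Since $p\ge2$, each $e\in E_0$ lies on a cycle in $E_0$ along which two colors alternate. Give each edge $e'$ of this cycle the length $e^{s_{e'}}$. We obtain a circle of length $\rho\ge\ell e^{-L}$. Let $f$ be the piecewise linear function on this circle which interpolates the points $\omega_{e',j'}$. The trapezoidal rule overestimates integrals of convex functions, so
\[
A(X)\ge(1-\eta)\int\Big(\frac12|f'|^2+\langle Sf,f\rangle\Big).
\]
For $\sigma>0$, the minimum of $\int(\frac12\varphi'^2+\sigma\varphi^2)$ over scalar functions on the circle with $\varphi(0)=1$ is $\sqrt{2\sigma}\tanh(\rho\sqrt{\sigma/2})$. We apply this in an eigenbasis of $S$. If $\ell=\ell(L)$ is large, we find
\[
A(X)\ge(1-\eta)^2\big\langle(2S)^{1/2}\omega_{e,j},\omega_{e,j}\big\rangle .
\]
Hence, under the Gaussian measure $\gamma_A$ proportional to $e^{-A/2}$, the covariance of $\omega_{e,j}$ is at most $(1-\eta)^{-2}(2S)^{-1/2}$.

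The measure $\mu$ has an even log-concave density with respect to $\gamma_A$. Moreover, the centered Gaussian average of a convex function increases with the covariance. So Lemma \ref{known}(iii) and \eqref{eta} give
\begin{equation}\label{mean}
\E_\mu\Lambda_\eta(\omega_{e,j})\le\E_{\gamma_A}\Lambda_\eta(\omega_{e,j})\le0 .
\end{equation}
Now \eqref{goal} follows from \eqref{second}--\eqref{mean}.
\end{proof}

\section{Estimates on the tree}

In this section $L$ is fixed, and $g,\tilde g,h\in\frac12\cB$. We study the truncated equation
\begin{equation}\label{PL}
u=G_{L,g}\,\cN_L(u),
\end{equation}
where
\[
G_{L,g}=\int_{e^{-L}}^{e^L}e^{-t\cH_g}dt,\quad K_L(x-y)=\int_Ik^g_q\,ds,\quad\cN_L(u)=\chi_L\big(K_L*(\chi_L|u|^p)\big)|u|^{p-2}u .
\]
Its solutions in $L^r$ are continuous, because the kernels are continuous and $\chi_L$ has compact support.

Let $\T$ be the group generated by $a_1,\dots,a_q$ subject only to the relations $a_i^2=o$, where $o$ is the identity. Joining $v$ to $va_i$ by an edge of color $i$ makes $\T$ the $q$-regular tree. A random configuration on its vertices and edges is \emph{invariant} if its law is preserved by all left translations. We put $e_i=\{o,a_i\}$, and we write $s_i$, $z_i$ for $s_{e_i}$, $z_{e_i}$. Translation by $a_i$ exchanges the two ends of $e_i$.

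Let $u$ be a positive solution of \eqref{PL}. Set $u_1=\dots=u_p=u$ and $u_q=K_L*(\chi_Lu^p)$. Then
\begin{equation}\label{system}
u_i(x)=\int_I\int_Dk_i^g(s,x,y)\,\chi_L(y)\prod_{j\ne i}u_j(y)\,dy\,ds,\qquad1\le i\le q .
\end{equation}
Let $Z=\int\chi_L\prod_ju_j$. For a finite connected subtree $\mathsf T$, consider the following function of the variables $s_e\in I$ and $x_v\in D$ in $\mathsf T$:
\begin{equation}\label{marg}
\frac1Z\prod_{v\in\mathsf T}\chi_L(x_v)\prod_{e\subset\mathsf T}k^g_{i(e)}(s_e,z_e)\prod_{v\in\mathsf T}\ \prod_{i:\,va_i\notin\mathsf T}u_i(x_v).
\end{equation}
By \eqref{system}, integrating out a leaf and its edge gives the same expression for the smaller subtree. So the functions \eqref{marg} are consistent probability densities. They define an invariant random configuration $(s,x)$, which we call \emph{the field of $u$}. Given all the other variables,
\begin{align}
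s_e&\ \text{ has density proportional to }\ k^g_{i(e)}(\,\cdot\,,z_e)\ \text{ on }I,\label{DLRs}\\
x_o&\ \text{ has density proportional to }\ \chi_L(\cdot)\prod_{i=1}^qk_i^g(s_i,\,\cdot\,,x_{a_i}).\label{DLRx}
\end{align}
With $f=\cN_L(u)$, the density of $(s_i,z_i)$ for $i\le p$ is $Z^{-1}k_i^g(s,x,y)f(x)f(y)$, and $Z=\langle f,u\rangle$. We define two quantities which do not depend on $i\le p$:
\begin{equation}\label{mt}
m^L_u(h):=\E\,\partial_gW_i^g(s_i,z_i)[h]=-\frac{\langle f,\partial_gG_{L,g}[h]f\rangle}{\langle f,u\rangle},\qquad
t_u^L:=\E\,e^{s_i}\le\frac{\|G_gf\|_{L^2}^2}{\langle f,u\rangle}.
\end{equation}

More generally, let $Y=(Y_e)$ take its values in a compact metric space, and let $s_e\in I$ be a fixed continuous function of $Y_e$. We call an invariant configuration $(Y,x)$ \emph{$g$-Gibbs} if \eqref{DLRx} holds conditionally on $Y$ and $(x_v)_{v\ne o}$.

\begin{Prop}\label{gibbs}
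Let $(Y,x)$ be $g$-Gibbs and let $(Y,\tilde x)$ be $\tilde g$-Gibbs, with the same law of $Y$ and the same function $s_e$. If $g=\tilde g$, they have the same law. In general,
\begin{equation}\label{g1}
\sum_{i=1}^p\Big(\E\,\partial_gW_i^g(s_i,z_i)[h]-\E\,\partial_gW_i^{\tilde g}(s_i,\tilde z_i)[h]\Big)\le C\big(\|g-\tilde g\|_*^2+\|h\|_*^2\big)\sum_{i=1}^p\E\,e^{s_i}.
\end{equation}
\end{Prop}

\begin{proof}
The invariant laws of $(Y,x,\tilde x)$ with the two given marginals form a weakly compact set. It is not empty, since $x$ and $\tilde x$ may be taken independent given $Y$. Choose one which minimizes $\E|x_o-\tilde x_o|^2$.

Fix a coordinate $l\in\{1,\dots,N\}$, and select by a fair coin either the vertices of even length or those of odd length. No two selected vertices are adjacent. So by \eqref{DLRx}, the coordinates $x_v^l$ at the selected vertices are independent given the rest of $(Y,x)$. The same holds for $\tilde x$.

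At each selected vertex, apply the resampling of Lemma \ref{coupling} to $(x_v^l,\tilde x_v^l)$ and their conditional densities, with independent randomness at different vertices. By Lemma \ref{coupling}(i), the result is again an invariant coupling, so its cost is not smaller. By Lemma \ref{coupling}(ii), after summing over $l$,
\[
\frac2L\E|x_o-\tilde x_o|^2+\sum_{i=1}^q\E\,(x_o-\tilde x_o)\cdot\big(\nabla_xW_i^g(s_i,z_i)-\nabla_xW_i^{\tilde g}(s_i,\tilde z_i)\big)\le0 .
\]
Using translation by $a_i$ and the symmetry of $W_i$, we rewrite this as
\begin{equation}\label{g2}
\frac4L\E|x_o-\tilde x_o|^2+\sum_{i=1}^q\E\,(z_i-\tilde z_i)\cdot\big(\nabla_zW_i^g(s_i,z_i)-\nabla_zW_i^{\tilde g}(s_i,\tilde z_i)\big)\le0 .
\end{equation}
If $g=\tilde g$, every term is nonnegative by convexity, and therefore $x=\tilde x$ almost surely.

In general, the first term and the term $i=q$ are still nonnegative. Thus the sum over $i\le p$ in \eqref{g2} is nonpositive. By Proposition \ref{edge}, Lemma \ref{twopoint} applies to $(z,g)\mapsto W_i^g(s_i,z)$ with $\beta=Ce^{s_i}$. Taking expectations gives \eqref{g1}.
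\end{proof}

\begin{Cor}\label{odd}
If $u$ is a positive solution of \eqref{PL}, then
\[
m_u^L(h-\check h)\le C\,t^L_u\big(\|g-\check g\|_*^2+\|h\|_*^2\big).
\]
\end{Cor}

\begin{proof}
Let $(s,x)$ be the field of $u$. Since $k_i^{\check g}(s,-z)=k_i^g(s,z)$, the configuration $(s,-x)$ is $\check g$-Gibbs, and $\partial_gW_i^{\check g}(s,-z)[h]=\partial_gW_i^g(s,z)[\check h]$. Now apply \eqref{g1} with $Y=s$.
\end{proof}

We next compare two solutions, whose edge variables may have different laws.

\begin{Prop}\label{even}
Let $g,\tilde g,h$ be even, and let $u,\tilde u$ be positive solutions of \eqref{PL} with $g,\tilde g$ respectively. Then
\[
m^L_u(h)-m^L_{\tilde u}(h)\le C\,(t^L_u+t^L_{\tilde u})\big(\|g-\tilde g\|_*^2+\|h\|_*^2\big).
\]
\end{Prop}

\begin{proof}
Let $(s,x)$ and $(\tilde s,\tilde x)$ be the fields of $u$ and $\tilde u$.

\emph{Step 1: an optimal coupling.}
Choose an invariant coupling $Y=(s,\tilde s)$ of the edge variables which minimizes $\sum_i\E(s_i-\tilde s_i)^2$. Given $Y$, sample $x$ from its conditional law given $s$, and independently sample $\tilde x$ from its conditional law given $\tilde s$. The joint law is invariant. The configuration $(Y,x)$ is $g$-Gibbs with respect to $s$, and $(Y,\tilde x)$ is $\tilde g$-Gibbs with respect to $\tilde s$.

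By \eqref{DLRs}, the $s_e$ are independent given $x$, and the $\tilde s_e$ are independent given $\tilde x$. Apply the resampling of Lemma \ref{coupling} to $(s_e,\tilde s_e)$ on all edges of one color, with the functions $W^g_{i}(\cdot,z_e)$ and $W^{\tilde g}_{i}(\cdot,\tilde z_e)$. This yields another invariant coupling of the edge variables. By minimality and Lemma \ref{coupling}(ii),
\begin{equation}\label{Theta}
\Theta:=\sum_{i=1}^q\E\,(s_i-\tilde s_i)\big(\partial_sW_i^g(s_i,z_i)-\partial_sW_i^{\tilde g}(\tilde s_i,\tilde z_i)\big)\le0 .
\end{equation}

\emph{Step 2: finite graphs.}
By Lemma \ref{sofic}, there are colored graphs with girth tending to infinity and deterministic marks $Y^\nu=(s^\nu,\tilde s^\nu)$ on their edges, whose lifts to $\T$ converge in law to $Y$ as $\nu\to\infty$. For large $\nu$, Proposition \ref{graph} and Lemma \ref{twopoint} give
\begin{equation}\label{fin}
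\begin{split}
\partial_gF(s^\nu,g)[h]-\partial_gF(\tilde s^\nu,\tilde g)[h]\le{}&\sum_{e\in E}(s^\nu_e-\tilde s^\nu_e)\big(\partial_{s_e}F(s^\nu,g)-\partial_{s_e}F(\tilde s^\nu,\tilde g)\big)\\
&+C\big(\|g-\tilde g\|_*^2+\|h\|_*^2\big)\sum_{e\in E_0}\big(e^{s^\nu_e}+e^{\tilde s^\nu_e}\big).
\end{split}
\end{equation}
Let $x^\nu$ have density proportional to the integrand in \eqref{F} at $(s^\nu,g)$, and define $\tilde x^\nu$ in the same way from $(\tilde s^\nu,\tilde g)$. Then
\begin{equation}\label{dF}
\partial_{s_e}F(s^\nu,g)=\E\,\partial_sW^g_{i(e)}(s_e^\nu,z_e^\nu),\qquad
\partial_gF(s^\nu,g)[h]=\sum_{e\in E_0}\E\,\partial_gW^g_{i(e)}(s_e^\nu,z_e^\nu)[h].
\end{equation}

\emph{Step 3: passage to the limit.}
The lifts of $(Y^\nu,x^\nu)$ are invariant and take values in a compact space. We claim that every limit point is $g$-Gibbs. Let $\varphi$ be a continuous function of finitely many variables, and let $\Pi\varphi$ be its average in $x_o$ with respect to the density \eqref{DLRx}. Then $\Pi\varphi$ is a function of the same kind. Once the girth is large, the variables involved come from distinct sites of the finite graph, and so $\E\varphi=\E\,\Pi\varphi$ for the lift. This identity passes to the limit, which proves the claim.

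By Proposition \ref{gibbs}, the lifts of $(Y^\nu,x^\nu)$ therefore converge in law to $(Y,x)$. In the same way, the lifts of $(Y^\nu,\tilde x^\nu)$ converge to $(Y,\tilde x)$.

Divide \eqref{fin} by the number of edges of one color. By \eqref{dF}, each sum becomes a combination of expectations, under these lifts, of continuous functions of the variables on $e_1,\dots,e_q$. Letting $\nu\to\infty$, we get
\[
p\big(m^L_u(h)-m^L_{\tilde u}(h)\big)\le\Theta+Cp\,(t^L_u+t^L_{\tilde u})\big(\|g-\tilde g\|_*^2+\|h\|_*^2\big).
\]
Together with \eqref{Theta}, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{th2}}

For a positive solution $u$ of \eqref{Pg}, we have $\cD(u)=\langle\cH_gu,u\rangle$. Put
\[
m_u(h)=\frac1{\cD(u)}\int_{\R^N}hu^2 .
\]

\begin{Prop}\label{stab}
Let $g,\tilde g,h\in\frac12\cB$, and let $u,\tilde u$ be positive solutions of \eqref{Pg} with $g,\tilde g$ respectively. Then
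\begin{equation}\label{s1}
m_u(h-\check h)\le C\big(\|g-\check g\|_*^2+\|h\|_*^2\big).
\end{equation}
If $g$ is even, then $u$ is even. If $g,\tilde g,h$ are even, then
\begin{equation}\label{s2}
m_u(h)-m_{\tilde u}(h)\le C\big(\|g-\tilde g\|_*^2+\|h\|_*^2\big).
\end{equation}
\end{Prop}

\begin{proof}
Apply Corollary \ref{odd} to the approximations $(u_L,g_L)$ of Proposition \ref{reg} and let $L\to\infty$. This gives \eqref{s1}.

If $g$ is even, replace $h$ by $\tau h$ in \eqref{s1} and let $\tau\to0^\pm$. We get $\int(h-\check h)u^2=0$ for all $h$, so $u$ is even.

If $g$ and $\tilde g$ are even, the approximations of $u$ and $\tilde u$ can therefore be taken even. Then \eqref{s2} follows from Proposition \ref{even} as $L\to\infty$.
\end{proof}

For $g\in\cB$, set
\[
J_g(v)=\frac{\langle\cH_gv,v\rangle}{\cD(v)^{1/p}},\qquad c(g)=\inf_{v\in H\setminus\{0\}}J_g(v).
\]
Since $H$ embeds compactly in $L^r$, the number $c(g)>0$ is attained by a nonnegative function. A multiple $u_g$ of it solves \eqref{Pg}. It is a ground state, and it is positive because $G_g$ has a positive kernel.

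\begin{Prop}\label{lower}
Let $u=u_0$. If $g\in\frac12\cB$ is even or odd, then
\begin{equation}\label{cg}
c(g)\ge c(0)\big(1+m_u(g)-C\|g\|_*^2\big).
\end{equation}
\end{Prop}

\begin{proof}
We have $c(0)\le J_0(u_g)=c(g)(1-m_{u_g}(g))$, and hence $c(g)\ge c(0)(1+m_{u_g}(g))$. If $g$ is even, \eqref{s2} gives $m_{u_g}(g)\ge m_u(g)-C\|g\|_*^2$. If $g$ is odd, \eqref{s1} with $h=-g$ gives $m_{u_g}(g)\ge-C\|g\|_*^2$, while $m_u(g)=0$ because $u$ is even.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Let $u=u_0$, and let $\tilde u$ be any positive solution of \eqref{Ch}. By Proposition \ref{stab}, both are even. Use \eqref{s2} with $g=\tilde g=0$ and $\tau h$ in place of $h$, and let $\tau\to0^\pm$. Then $m_u(h)=m_{\tilde u}(h)$ for all even $h\in C_c^\infty(\R^N)$. Thus $\tilde u$ is a positive multiple of $u$, and the equation forces $\tilde u=u$.

Next, let $\phi\in H$ satisfy $\langle\cH_0u,\phi\rangle=0$. The functional $\cD$ is $C^2$, with $\cD'=2p\,\cN$, and Taylor's formula gives
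\begin{equation}\label{taylor}
J_0(u+\tau\phi)=c(0)\Big(1+\tau^2\frac{\langle\mathcal L_u\phi,\phi\rangle}{\cD(u)}+o(\tau^2)\Big).
\end{equation}
So $\mathcal L_u\ge0$ on a subspace of codimension one. Since $\mathcal L_uu=-(2p-2)\cH_0u$, the Morse index is one.

Finally, suppose that $\mathcal L_u\phi=0$ for some $\phi\in H\setminus\{0\}$. As $u$ is even, we may assume that $\phi$ is even or odd. Testing with $u$ gives $\langle\cH_0u,\phi\rangle=0$. Choose $h\in C_c^\infty(\R^N)$ with the parity of $\phi$ such that $2\int hu\phi=-\cD(u)$. For fixed $b>0$ and $\tau\to0$, \eqref{taylor} yields
\[
\begin{split}
c(b\tau h)&\le J_0(u+\tau\phi)\Big(1+\frac{b\tau\int h(u+\tau\phi)^2}{\cD(u)+\tau^2\langle\cH_0\phi,\phi\rangle}\Big)\\
&=c(0)\big(1+m_u(b\tau h)-b\tau^2+o(\tau^2)\big).
\end{split}
\]
Comparing with \eqref{cg}, we obtain $b\le Cb^2\|h\|_*^2$. This is false for small $b$, so $u$ is nondegenerate.

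The last assertion of the theorem holds because $(V_2)$ implies $(V_3)$, as we check in the next section.
\end{proof}

\section{Proofs of Theorem \ref{th1} and Corollary \ref{cor}}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Take $\theta=1$ and $\xi=-(D^2V+S)^{-1}\nabla V$ in $(V_2)$. This gives
\[
\big\langle(D^2V+S)^{-1}\nabla V,\nabla V\big\rangle-V\le-\lambda .
\]
So, in any dimension, $(V_3)$ holds with $\Lambda\equiv-\lambda$ for every $\varepsilon>0$. A function $u$ solves \eqref{SN} if and only if $u/\sqrt{8\pi\varepsilon^2}$ solves \eqref{Ch} with $(N,\alpha,p)=(3,2,2)$. Hence Theorem \ref{th2} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Since $D^2V\le\kappa S$, we have
\[
V(0)\le V\big(x-\kappa^{-1}S^{-1}\nabla V(x)\big)\le V(x)-\frac1{2\kappa}\langle S^{-1}\nabla V(x),\nabla V(x)\rangle .
\]
Together with $D^2V+S\ge2S$, this gives
\[
\big\langle(D^2V+S)^{-1}\nabla V,\nabla V\big\rangle-V\le(\kappa-1)(V-V(0))-V(0)\le\Lambda,
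\]
where $\Lambda(x)=\frac12\kappa(\kappa-1)\langle Sx,x\rangle-V(0)$. As $\int\langle Sx,x\rangle\,d\gamma_\varepsilon=\varepsilon\tr\sqrt S/\sqrt2$, condition $(V_3)$ holds in the stated range.
\end{proof}

\appendix

\section{Some basic inequalities}

\begin{Lem}\label{known}
\textup{(i) (Pr\'ekopa \cite{Prekopa})} If $f(y,X)$ is log-concave and integrable in $X$, then $y\mapsto\int f(y,X)\,dX$ is log-concave.

\textup{(ii) (Brascamp--Lieb \cite{BL})} If $\mu=e^{-\Psi}dX$ is a probability measure with $\Psi\in C^2(\R^d)$ and $D^2\Psi\ge\mathrm{Id}$, then $\Var_\mu f\le\E_\mu|\nabla f|^2$ for $f\in C^1\cap L^2(\mu)$.

\textup{(iii) (Harg\'e \cite{Harge})} Let $\gamma$ be a centered Gaussian measure on $\R^d$, and let $\mu$ be a probability measure with mean zero and a log-concave density with respect to $\gamma$. Then $\E_\mu f\le\E_\gamma f$ for every convex function $f$.
\end{Lem}

\begin{Lem}[\textbf{Variance of even functions}, cf. \cite{CFM}]\label{evenBL}
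Let $\Psi\in C^2(\R^d)$ be even, with $D^2\Psi\ge A$ for a constant positive definite matrix $A$. Let $\mu$ be the probability measure proportional to $e^{-\Psi}$ on $I^{d'}\times\R^{d-d'}$. If $f\in C^1(\R^d)$ is even and $f,\nabla f\in L^2(\R^d,e^{-\Psi}dX)$, then
\[
\Var_\mu f\le\E_\mu\big\langle(D^2\Psi+A)^{-1}\nabla f,\nabla f\big\rangle .
\]
\end{Lem}

\begin{proof}
It suffices to treat $d'=0$. Indeed, we can add $j\sum_{l\le d'}(|X_l|-L)_+^3$ to $\Psi$, which only increases $D^2\Psi$, and let $j\to\infty$. By a linear change of variables, we may then assume that $A=\mathrm{Id}$.

Put $\mathcal A=\Delta-\nabla\Psi\cdot\nabla$, and let $\varphi\in C_c^\infty(\R^d)$ be even. Each $\partial_l\varphi$ has mean zero. So Bochner's formula and Lemma \ref{known}(ii) give
\[
\E_\mu(\mathcal A\varphi)^2=\E_\mu\big(|D^2\varphi|^2+\langle D^2\Psi\nabla\varphi,\nabla\varphi\rangle\big)\ge\E_\mu\langle(D^2\Psi+\mathrm{Id})\nabla\varphi,\nabla\varphi\rangle .
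\]
By the Cauchy--Schwarz inequality,
\[
(\E_\mu f\mathcal A\varphi)^2=(\E_\mu\nabla f\cdot\nabla\varphi)^2\le\E_\mu\big\langle(D^2\Psi+\mathrm{Id})^{-1}\nabla f,\nabla f\big\rangle\ \E_\mu(\mathcal A\varphi)^2 .
\]
A function $w\in L^2(\mu)$ orthogonal to $\mathcal AC_c^\infty$ solves $\mathcal Aw=0$. Testing with $w$ times the square of a cutoff shows that $w$ is constant. So $\mathcal AC_c^\infty$ is dense among the functions with mean zero. Taking even parts, we may let $\mathcal A\varphi\to f-\E_\mu f$.
\end{proof}

\begin{Lem}\label{twopoint}
Let $\cB'$ be $\cB$ or the set of its even elements, and let $y$ range over a convex subset of a Euclidean space. Suppose that $f(y,g)$ is $C^1$ and concave in $g\in\cB'$, and that $f+\beta\|g\|_*^2$ is jointly convex, where $\beta\ge0$. Then for $g,\tilde g,h\in\frac12\cB'$,
\[
\partial_gf(y,g)[h]-\partial_gf(\tilde y,\tilde g)[h]\le(y-\tilde y)\cdot\big(\nabla_yf(y,g)-\nabla_yf(\tilde y,\tilde g)\big)+\beta\big(\|g-\tilde g\|_*^2+\|h\|_*^2\big).
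\]
\end{Lem}

\begin{proof}
Put $g_\pm=\frac12(g+\tilde g\pm h)\in\cB'$. We bound $f(\tilde y,g_+)$ from below by convexity at $(y,g)$, and from above by concavity at $(\tilde y,\tilde g)$. This gives
\[
\begin{split}
f(y,g)+\nabla_yf(y,g)\cdot(\tilde y-y)&+\partial_gf(y,g)[g_+-g]-\beta\|g_+-g\|_*^2\\
&\le f(\tilde y,\tilde g)+\partial_gf(\tilde y,\tilde g)[g_+-\tilde g].
\end{split}
\]
Add the same inequality with the two points exchanged and $g_-$ in place of $g_+$. The result follows because $g_+-g_-=h$ and $\|g_+-g\|_*=\|g_--\tilde g\|_*=\frac12\|\tilde g-g+h\|_*$.
\end{proof}

\begin{Lem}[\textbf{Resampling}]\label{coupling}
Let $\sigma,\tilde\sigma$ be random points of $I$, and let $w,\tilde w$ be random functions in a bounded subset of $C^1(I)$. Take a standard normal variable $\zeta$ and a uniform variable $\upsilon\in(0,1)$, independent of each other and of everything else. For $\eta>0$, let $\sigma_\eta$ be the $\upsilon$-quantile of the probability measure on $I$ with density proportional to
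\[
\exp\Big(-w(\tau)-\frac{(\tau-\sigma-\sqrt\eta\,\zeta)^2}{2\eta}\Big).
\]
Define $\tilde\sigma_\eta$ from $(\tilde\sigma,\tilde w)$ with the same $\zeta$ and $\upsilon$.

\textup{(i)} If, conditionally on a $\sigma$-field which determines $w$, the variable $\sigma$ has density proportional to $e^{-w}$, then so has $\sigma_\eta$.

\textup{(ii)} If $\E(\sigma_\eta-\tilde\sigma_\eta)^2\ge\E(\sigma-\tilde\sigma)^2$ for all $\eta>0$, then $\E\,(\sigma-\tilde\sigma)\big(w'(\sigma)-\tilde w'(\tilde\sigma)\big)\le0$.
\end{Lem}

\begin{proof}
By Bayes' formula, $\sigma_\eta$ is a sample from the conditional law of $\sigma$ given the $\sigma$-field and $\sigma+\sqrt\eta\,\zeta$. This proves (i).

Let $e^{-\psi}$ and $e^{-\tilde\psi}$ be positive $C^1$ probability densities on $I$, with quantile functions $Q$ and $\tilde Q$. Then $\psi'(Q)=-(1/Q')'$, and $Q=\tilde Q$ at $0$ and $1$. Hence
\[
\int_0^1(Q-\tilde Q)\big(\psi'(Q)-\tilde\psi'(\tilde Q)\big)=\int_0^1(Q'-\tilde Q')\Big(\frac1{Q'}-\frac1{\tilde Q'}\Big)\le0 .
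\]
Apply this to the two densities in the statement, and put $d=\sigma-\tilde\sigma$, $d_\eta=\sigma_\eta-\tilde\sigma_\eta$. We obtain
\[
\eta\,\E\,d_\eta\big(w'(\sigma_\eta)-\tilde w'(\tilde\sigma_\eta)\big)\le\E\,d_\eta(d-d_\eta)\le\tfrac12\big(\E d^2-\E d_\eta^2\big)\le0 .
\]
As $\eta\to0$, we have $\sigma_\eta\to\sigma$ and $\tilde\sigma_\eta\to\tilde\sigma$. Dominated convergence gives (ii).
\end{proof}

\section{Regularization}

A solution which is not yet known to be nondegenerate need not persist under truncation. We make up for this by adjusting the potential.

\begin{Prop}\label{reg}
Let $g\in\frac12\cB$, and let $u$ be a positive solution of \eqref{Pg}. For large $L$ there are $g_L\in\frac12\cB$ and positive solutions $u_L$ of \eqref{PL} with $g_L$ such that, as $L\to\infty$,
\[
\|g_L-g\|_*\to0,\qquad m^L_{u_L}(h)\to m_u(h)\ \text{ for all }h\in C_c^\infty(\R^N),\qquad\limsup t^L_{u_L}\le2/V(0).
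\]
If $u$ and $g$ are even, then $u_L$ and $g_L$ can be chosen even.
\end{Prop}

\begin{proof}
\emph{Step 1: the linear part.}
We have
\[
G_g-G_{L,g}=\cH_g^{-1/2}\big(1-e^{-e^{-L}\cH_g}+e^{-e^L\cH_g}\big)\cH_g^{-1/2}.
\]
The middle factor is bounded and tends to zero strongly on $L^2$, and $\cH_g^{-1/2}:L^{r'}\to L^2$ is compact. So $G_{L,g}\to G_g$ in the norm of operators from $L^{r'}$ to $L^r$.

Expand $G_{L,g}$ in powers of $g$ by Duhamel's formula. Since $e^{-t\cH_0}$ has a positive kernel, the kernel of the term of order $j$ is bounded in modulus by that of $\|g\|_\infty^jG_0^{j+1}$. The norm of this operator is at most $C(\|g\|_\infty/V(0))^j$. Thus the maps $g\mapsto G_{L,g}$ are bounded in $C^2(\cB)$, uniformly in $L$. It follows that they converge in $C^1_{loc}$ on finite-dimensional subspaces. The limit has derivative $\partial_gG_g[h]=-G_ghG_g$.

\emph{Step 2: the nonlinear part.}
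We have $0\le K_L\uparrow K$ and $0\le\chi_L\uparrow1$. By the Hardy--Littlewood--Sobolev and H\"older inequalities, the maps $\cN_L:L^r\to L^{r'}$ are $C^1$, with derivatives that are bounded and Lipschitz on bounded sets, uniformly in $L$. Put
\[
w_L(v)=\chi_L\big(K_L*(\chi_L|v|^p)\big)|v|^{p-2},\qquad w=(K*u^p)u^{p-2}.
\]
Dominated convergence and the same inequalities show that $w_L(v_L)\to w$ in $L^{r/(r-2)}$ whenever $v_L\to u$ in $L^r$. In particular $\cN_L(v_L)\to\cN(u)$.

Moreover $\cN_L'(u)\to\cN'(u)$ in norm. For the multiplication by $(p-1)w_L(u)$, this was just shown. For the operator $\phi\mapsto p\chi_Lu^{p-1}K_L*(\chi_Lu^{p-1}\phi)$, the uniform bounds allow us to replace $u$ by a function in $C_c(\R^N)$. The claim then follows from Young's inequality, because $K_L\to K$ in $L^1_{loc}$.

\emph{Step 3: solving the equation.}
Let
\[
\mathcal F_L(v,h)=v-G_{L,g+h}\cN_L(v),\qquad\mathcal F(v,h)=v-G_{g+h}\cN(v).
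\]
The operator $\partial_v\mathcal F(u,0)$ is a compact perturbation of the identity on $L^r$, and $\partial_h\mathcal F(u,0)[h]=G_g(hu)$. The functions $G_g(hu)$, $h\in C_c^\infty$, are dense in $L^r$: if $\psi\in L^{r'}$ annihilates them, then $u\,G_g\psi=0$, and so $\psi=0$.

Hence there is a finite-dimensional space $\mathcal X\subset C_c^\infty$ such that $D\mathcal F(u,0):L^r\times\mathcal X\to L^r$ has a bounded right inverse $R$. By Steps 1 and 2, for large $L$ the map
\[
y\mapsto y-\mathcal F_L\big((u,0)+Ry\big)
\]
has Lipschitz constant at most $\frac12$ on a fixed small ball of $L^r$, and its value at $0$ tends to zero. Its fixed point gives a solution $u_L$ of \eqref{PL} with $g_L\in g+\mathcal X$, and $(u_L,g_L)\to(u,g)$. If $u$ and $g$ are even, the same argument works in the spaces of even functions.

\emph{Step 4: positivity.}
Write $w_L=w_L(u_L)\ge0$. The compact self-adjoint operators $w_L^{1/2}G_{L,g_L}w_L^{1/2}$ on $L^2$ converge in norm to $w^{1/2}G_gw^{1/2}$. The limit has a positive kernel, and $w^{1/2}u$ is a positive eigenfunction with eigenvalue $1$. By the Perron--Frobenius theorem, $1$ is its largest eigenvalue and is simple.

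For large $L$, the second eigenvalue of $w_L^{1/2}G_{L,g_L}w_L^{1/2}$ is therefore less than $1$. So its eigenvalue $1$, with eigenfunction $w_L^{1/2}u_L$, is the largest one and is simple. As the kernel is nonnegative, this eigenfunction has one sign. The sign is positive, because $w_L^{1/2}u_L\to w^{1/2}u$. Thus $u_L=G_{L,g_L}(w_Lu_L)>0$.

Finally, $\cN_L(u_L)\to\cN(u)$ in $L^{r'}$ and $G_g\cN(u)=u$. So \eqref{mt} and Step 1 give $m^L_{u_L}(h)\to m_u(h)$ and
\[
\limsup t_{u_L}^L\le\|u\|_{L^2}^2/\cD(u)\le2/V(0).\qedhere
\]
\end{proof}

\section{Approximation by finite graphs}

The group $\T$ acts on the right on the vertices of a colored graph, with $a_i$ moving a vertex along its edge of color $i$. Given a configuration on the graph, choose a uniform random vertex $v_0$ and pull the configuration back to $\T$ by the map $v\mapsto v_0v$. The result is invariant, and we call it the \emph{lift}. The following lemma is known \cite{Bowen,BLS}. We include a proof of the form that we use.

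\begin{Lem}\label{sofic}
Let $Y$ be an invariant configuration on the edges of $\T$, with values in a compact metric space. Then $Y$ is the limit in law of lifts of deterministic configurations on colored graphs whose girths tend to infinity.
\end{Lem}

\begin{proof}
By rounding, we may assume that the $Y_e$ take finitely many values. Fix $R\ge2$. The \emph{type} of $v\in\T$ is the function $e\mapsto Y_{ve}$ on the edges of the ball $B_R(o)$. Let $\pi(\mathfrak a)$ be the probability that $o$ has type $\mathfrak a$, and let $\pi_i(\mathfrak a,\mathfrak b)$ be the probability that, in addition, $a_i$ has type $\mathfrak b$. By invariance,
\[
\pi_i(\mathfrak a,\mathfrak b)=\pi_i(\mathfrak b,\mathfrak a),\qquad\sum_{\mathfrak b}\pi_i(\mathfrak a,\mathfrak b)=\pi(\mathfrak a),\qquad\sum_{\mathfrak a}\pi(\mathfrak a)=1 .
\]
This linear system has rational coefficients. So it has nonnegative rational solutions $(\hat\pi,\hat\pi_i)$ arbitrarily close to $(\pi,\pi_i)$ and with the same zero entries.

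Choose $n$ such that all $n\hat\pi_i(\mathfrak a,\mathfrak b)$ are even integers, and take $n\hat\pi(\mathfrak a)$ points of each type $\mathfrak a$. For each $i$, choose a perfect matching in which exactly $n\hat\pi_i(\mathfrak a,\mathfrak b)$ points of type $\mathfrak a$ have a partner of type $\mathfrak b$. If two points of types $\mathfrak a,\mathfrak b$ are matched in color $i$, then $\pi_i(\mathfrak a,\mathfrak b)>0$, and therefore
\begin{equation}\label{compat}
\mathfrak b(e)=\mathfrak a(a_ie)\quad\text{whenever }e,\,a_ie\subset B_R(o).
\end{equation}
In particular $\mathfrak a(e_i)=\mathfrak b(e_i)$, and we mark the edge with this value. By \eqref{compat} and induction on $j\le R$, the configuration pulled back from a point of type $\mathfrak a$ agrees with $\mathfrak a$ on $B_j(o)$. So the law of the lift on $B_R(o)$ is $\hat\pi$.

It remains to remove short cycles and multiple edges. The group $\T$ is residually finite, so it has a finite quotient in which no nontrivial reduced word of length at most $R$ becomes trivial. Take the product of our set of points with this quotient, let $\T$ act diagonally, and pull back the marks. This colored graph has girth greater than $R$ and the same lift. Now let $\hat\pi\to\pi$ and $R\to\infty$.
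\end{proof}

\end{document}
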